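\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathscr O}
\newcommand{\m}{\mathfrak m}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\title[The motive of the Quot scheme from one bijection]
{The motive of the Quot scheme of points\\ from one bijective morphism}
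\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a vector bundle on a smooth variety $X$. Ricolfi proved that the
series of motives $[\Quot_X(E,n)]$ is the $[X]$-th power of the punctual series.
We prove this by writing down one bijective morphism to the Quot scheme from the
variety that defines the power. The same construction gives his relative formula
over the symmetric product, for every $X$ and $E$ and with no effectivity
assumption. His formulas for curves follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth quasi-projective complex variety $X$ of pure dimension $d$, and a
locally free sheaf $E$ of rank $r\geq 1$ on it. Write $\Quot_X(E,n)$ for the
scheme of quotients of $E$ of length $n$. The quotients concentrated at a given
point have a class $\mathsf P_{r,n}\in K_0(\Var_\C)$, which depends only on $d$,
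$r$ and $n$. The purpose of this note is to simplify the proof of the following
theorem of Ricolfi \cite{Ri}. The exponent refers to the power structure of
Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1}, who had treated Hilbert
schemes in \cite{GLM2}.

\begin{thm}\label{thmA}
In $K_0(\Var_\C)\llbracket t\rrbracket$ one has
\[
\sum_{n\geq 0}\,[\Quot_X(E,n)]\,t^n
=\Biggl(\sum_{n\geq 0}\mathsf P_{r,n}t^n\Biggr)^{[X]}.
\]
\end{thm}

By definition, the right hand side is the class of a space of finite subsets of
$X$ labelled by punctual quotients. The idea of matching these labelled subsets
with points of the moduli space, using local coordinates, is due to \cite{GLM2}.
Coordinates exist only locally, and the earlier proofs cut the moduli space into
pieces, analyse each piece and reassemble the results.

Here the moduli space is left whole. The exponent may be represented by any
variety $Y$ with $[Y]=[X]$, and we take a \emph{disjoint union} of strata of $X$.
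Along $Y$ there are global coordinates and a global frame of $E$. Taking direct
sums then defines a morphism from the entire labelled configuration space of $Y$
to the Quot scheme, and this morphism is bijective because a finite length sheaf
is the sum of its stalks. The whole argument consists of Lemma~\ref{lem:taylor}
and Theorem~\ref{thm:bij}. It uses no Quot-to-Chow morphism, no \'etale maps
between Quot schemes, no equivariant Grothendieck groups, and no product formula
for quotients with prescribed support. Section~\ref{sec:related} compares it with
the earlier proofs.

\smallbreak
The construction also yields the relative statement. Define classes
$\Omega_{r,n}\in K_0(\Var_\C)$ by
\[
\Exp\Biggl(\sum_{n>0}\Omega_{r,n}t^n\Biggr)=\sum_{n\geq 0}\mathsf P_{r,n}t^n,
\]
and let $\Delta_n\colon X\to\Sym^nX$ be the map $x\mapsto n\cdot x$.

\begin{thm}\label{thmB}
In $K_0(\Var_{\Sym X})$, the Quot-to-Chow morphisms satisfy
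\[
\sum_{n\geq 0}\,\bigl[\Quot_X(E,n)\to\Sym^nX\bigr]
=\Exp_\cup\Biggl(\sum_{n>0}\Omega_{r,n}\boxtimes
\bigl[X\xrightarrow{\Delta_n}\Sym^nX\bigr]\Biggr).
\]
\end{thm}

The case $(X,E)=(\A^d,\OO^{\oplus r})$ is the second main theorem of \cite{Ri}.
The argument given there needs the $\Omega_{r,n}$ to be effective (see
Section~\ref{sec:question}). Ours does not.

\smallbreak
For completeness we also derive the third theorem of \cite{Ri}, without appealing
to the computation of Bagnarol, Fantechi and Perroni \cite{BFP}.

\begin{thm}\label{thmC}
If $d=1$, then $\Omega_{r,1}=[\PP^{r-1}]$ and $\Omega_{r,n}=0$ for $n>1$. Thus,
on a curve, the series in Theorems~\ref{thmA} and~\ref{thmB} are respectively
\[
\Exp\bigl([X\times\PP^{r-1}]\,t\bigr)\qquad\text{and}\qquad
\Exp_\cup\bigl([\PP^{r-1}]\boxtimes[X\xrightarrow{\mathrm{id}}X]\bigr).
\]
\end{thm}

A \emph{variety} is a reduced quasi-projective $\C$-scheme, possibly disconnected
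or empty. The words \emph{point} and \emph{bijective} refer to closed points. Two
quotients are identified when they have the same kernel.

\section{Preliminaries on motives}

\subsection{Bijective morphisms}
Let $K_0(\Var_S)$ be the Grothendieck group of varieties over a variety $S$. The
class of a scheme is that of its reduction. The next fact is standard.

\begin{lemma}\label{lem:bij}
If $f\colon T\to T'$ is a bijective morphism of quasi-projective schemes over
$S$, then $[T]=[T']$ in $K_0(\Var_S)$.
\end{lemma}

\begin{proof}
We may assume $T$ and $T'$ are reduced. By noetherian induction it suffices to
show that $f$ is an isomorphism over some nonempty open subset of $T'$, so we may
take $T'$ integral. The generic fibre is finite and reduced, hence \'etale, as
the characteristic is zero. After shrinking $T'$, the map $f$ is \'etale and
bijective, hence an isomorphism.
\end{proof}

\subsection{The power structure}
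A \emph{graded variety} is a disjoint union $A=\coprod_{n\geq 0}A_n$ of
varieties. We put $[A]=\sum_n[A_n]t^n$ and $A_+=\coprod_{n>0}A_n$. Products are
graded by total degree, and an ungraded variety has degree $0$.

Suppose $A_0$ is a point. For a variety $Y$, let $F_k(Y)\subset Y^k$ be the open
set of tuples of distinct points, and set
\[
\Conf(Y,A)=\coprod_{k\geq 0}\,\bigl(F_k(Y)\times A_+^k\bigr)/\mathfrak S_k.
\]
This is a graded variety, since only $k\leq n$ contributes in degree $n$. Its
points are the \emph{finitely supported functions} $Y(\C)\to A(\C)$, that is,
those taking the value $A_0$ outside a finite set. The power structure on
$K_0(\Var_\C)$ is defined on effective classes by
\begin{equation}\label{eq:power}
[A]^{[Y]}=[\Conf(Y,A)],
\end{equation}
for any representatives $A$ and $Y$; see \cite{GLM1} and \cite[\S1]{GLM2}.
Sorting the labels by degree turns the coefficient of $t^n$ in \eqref{eq:power}
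into the sum over partitions $(1^{\alpha_1}2^{\alpha_2}\cdots)$ of $n$ used in
\cite{Ri}, whose terms are the classes of
$\bigl(F_{\sum\alpha_i}(Y)\times\prod_iA_i^{\alpha_i}\bigr)/\prod_i\mathfrak
S_{\alpha_i}$.

\subsection{Exponentials}
This subsection is not needed for Theorem~\ref{thmA}. If $T$ is a graded variety
with $T_0=\emptyset$, then $\Sym T=\coprod_{k\geq 0}T^k/\mathfrak S_k$ is a
graded variety, with one point in degree $0$. Its points are the effective
zero-cycles on $T$.

We give $K_0(\Var_{\Sym X})=\prod_{n\geq 0}K_0(\Var_{\Sym^nX})$ the product
\[
[T\to\Sym X]\cdot[T'\to\Sym X]=[T\times T'\to\Sym X]
\]
induced by addition of cycles. The exponential $\Exp_\cup$ is defined on classes
with no term of degree $0$. It is given by the rules
\begin{equation}\label{eq:exp}
\begin{split}
\Exp_\cup[T\to\Sym X]&=[\Sym T\to\Sym X],\\
\Exp_\cup(a-b)&=\Exp_\cup(a)\cdot\Exp_\cup(b)^{-1},
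\end{split}
\end{equation}
where $\Sym T\to\Sym X$ again adds cycles. When $X$ is a point, this is the usual
isomorphism $\Exp\colon tK_0(\Var_\C)\llbracket t\rrbracket\to
1+tK_0(\Var_\C)\llbracket t\rrbracket$, with $\Exp[T]=[\Sym T]$. Forgetting the
map to $\Sym X$, while keeping the degree, takes $\Exp_\cup$ to $\Exp$.

\section{The Quot scheme as a configuration space}

\subsection{Labels and coordinates}
Set $\Quot_X(E)=\coprod_n\Quot_X(E,n)$. By its universal property \cite{Gr}, a
morphism $S\to\Quot_X(E)$ is a quotient of the pullback $E_S$ of $E$ to
$S\times X$ which is flat over $S$ and has support finite over $S$. Put
\[
D_n=\Spec\C[z_1,\dots,z_d]/(z_1,\dots,z_d)^n,\qquad
P_n=\Quot_{D_n}(\OO^{\oplus r},n)_{\mathrm{red}},\qquad
P=\coprod_{n\geq 0}P_n.
\]
In particular $D_0$ is empty and $P_0$ is a point. By Nakayama's lemma,
\begin{equation}\label{eq:nak}
\text{a module of length $n$ over a local ring $(R,\m)$ is killed by $\m^n$.}
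\end{equation}
So the length $n$ quotients of $E$ concentrated at $x\in X$ are exactly the
length $n$ quotients of $E/\m_x^nE$. By the next lemma, their reduced locus is
isomorphic to $P_n$. Thus $\mathsf P_{r,n}=[P_n]$.

\begin{lemma}[Taylor expansion]\label{lem:taylor}
There is a finite partition of $X$ into locally closed subvarieties, with
disjoint union $\pi\colon Y\to X$, and for each $n$ a closed immersion
$Y\times D_n\into Y\times X$ over $Y$, such that
\begin{enumerate}
\item its fibre over a point $y$ identifies $D_n$ with
$\Spec\OO_X/\m_{\pi(y)}^n$;
\item the pullback of $E$ to $Y\times D_n$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many affine open sets $U=\Spec B$ on which $E$ is trivial
and the cotangent sheaf has a basis $dx_1,\dots,dx_d$. Let $I\subset B\otimes B$
be the ideal of the diagonal, and let $B$ act through the first factor. The map
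of $B$-algebras
\[
B[z_1,\dots,z_d]/(z_1,\dots,z_d)^n\longrightarrow(B\otimes B)/I^n,\qquad
z_i\mapsto 1\otimes x_i-x_i\otimes 1,
\]
is an isomorphism. Indeed, its graded pieces are the maps
$\Sym^j_B(I/I^2)\to I^j/I^{j+1}$ for $j<n$, and these are isomorphisms because
$U$ is smooth \cite[II.8.17, II.8.21A(e)]{Ha}. We obtain an immersion
$U\times D_n\into U\times U\subset U\times X$ satisfying (1) and (2). It is
closed, since its image is the graph of $U\into X$. Number the open sets
$U_1,U_2,\dots$ and restrict the $j$-th immersion over the stratum
$U_j\setminus\bigcup_{i<j}U_i$.
\end{proof}

We fix $Y$, the immersions and the trivialisations, and we identify the points of
$Y$ with those of $X$. Note that $[Y]=[X]$.

\subsection{The absolute formula}

\begin{theorem}\label{thm:bij}
There is a bijective morphism $\Phi\colon\Conf(Y,P)\to\Quot_X(E)$ taking degree
$n$ to length $n$.
\end{theorem}

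\begin{proof}
Let $S=F_k(Y)\times P_{n_1}\times\dots\times P_{n_k}$, where $n_i\geq 0$, with
projections $y_i\colon S\to Y$ and $p_i\colon S\to P_{n_i}$. Pulling back
Lemma~\ref{lem:taylor} along $y_i$ gives a closed subscheme
$Z_i\cong S\times D_{n_i}$ of $S\times X$ on which $E_S$ is trivialised. Pulling
back the universal quotient along $p_i$ gives an $S$-flat quotient $\mathcal Q_i$
of $\OO_{Z_i}^{\oplus r}$. So on $S\times X$ we have surjections
\[
E_S\onto E_S|_{Z_i}\cong\OO_{Z_i}^{\oplus r}\onto\mathcal Q_i.
\]
The $Z_i$ are supported on the graphs of the maps $\pi\circ y_i$, which are
pairwise disjoint. Hence $E_S\to\bigoplus_i\mathcal Q_i$ is surjective. Its
target is $S$-flat, with support finite over $S$ and fibres of length
$\sum_in_i$. As the $n_i$ vary, these families define a morphism
\begin{equation}\label{eq:Phik}
\Phi_k\colon F_k(Y)\times P^k\to\Quot_X(E).
\end{equation}
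It is $\mathfrak S_k$-invariant, because the kernel does not depend on the order
of the summands. Restricting to labels in $P_+$ and passing to the quotients
defines $\Phi$.

The map $\Phi$ sends a finitely supported function $\varphi\colon X(\C)\to P(\C)$
to the quotient of $E$ whose stalk at $x$ is the composite of
\[
E_x\onto E_x/\m_x^nE_x\cong\OO_{D_n}^{\oplus r},\qquad n=\deg\varphi(x),
\]
with the quotient $\varphi(x)$. For fixed $x$, by \eqref{eq:nak}, this rule is a
bijection from $P(\C)$ to the set of finite length quotients of $E_x$. A finite
length sheaf is the direct sum of its stalks, so a finite length quotient of $E$
is the same as a family of finite length quotients of the $E_x$, almost all zero.
Therefore $\Phi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thm:bij}, Lemma~\ref{lem:bij} and the definition
\eqref{eq:power},
\[
\sum_{n\geq 0}\,[\Quot_X(E,n)]\,t^n=[\Conf(Y,P)]=[P]^{[Y]}=[P]^{[X]}.\qedhere
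\]
\end{proof}

\subsection{The relative formula}
We now regard $\Quot_X(E)$ as a scheme over $\Sym X$ through the Quot-to-Chow
morphism \cite[\S6]{Gr}. We only use its value on points, which is
$(E\onto Q)\mapsto\sum_x\operatorname{length}(Q_x)\cdot x$.

The classes $\Omega_{r,n}$ are defined by a recursion involving subtraction. The
following lemma replaces that recursion by an isomorphism of varieties.

\begin{lemma}\label{lem:VW}
There are graded varieties $V$ and $W$, empty in degree $0$, and an isomorphism
of graded varieties $P\times\Sym V\cong\Sym W$. Consequently
$\Omega_{r,n}=[W_n]-[V_n]$.
\end{lemma}

\begin{proof}
Let $n>0$, and suppose the parts $V_{<n}$ and $W_{<n}$ of degree less than $n$
have been defined. Put
\[
V_n=(\Sym W_{<n})_n,\qquad W_n=(P\times\Sym V_{<n})_n.
\]
A cycle of degree at most $n$ either is a single point of degree $n$ or involves
only points of smaller degree. Since $P_0$ is a point, it follows that
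\[
(P\times\Sym V)_n\cong V_n\amalg W_n\cong(\Sym W)_n.
\]
Taking classes gives $[P]\cdot\Exp[V]=\Exp[W]$, that is, $[P]=\Exp([W]-[V])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $T$ be $V$ or $W$. Map $X\times T$ to $\Sym X$ by
$(x,u)\mapsto\deg(u)\cdot x$. By Lemma~\ref{lem:VW}, the argument of $\Exp_\cup$
in the theorem is $[X\times W]-[X\times V]$. By \eqref{eq:exp}, we must therefore
show that
\begin{equation}\label{eq:goal}
\bigl[\Quot_X(E)\times\Sym(X\times V)\bigr]=\bigl[\Sym(X\times W)\bigr]
\quad\text{in }K_0(\Var_{\Sym X}).
\end{equation}
For $y\in Y$ and $c=\sum_ju_j\in\Sym T$, put $y*c=\sum_j(\pi(y),u_j)$. This is a
morphism $Y\times\Sym T\to\Sym(X\times T)$, because
$Y\times(T^m/\mathfrak S_m)=(Y\times T^m)/\mathfrak S_m$. The following formulas
are symmetric in the index $i=1,\dots,k$, so they define morphisms
\begin{align*}
\Conf(Y,\Sym W)&\to\Sym(X\times W),\\
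(y_i,c_i)_i&\mapsto\textstyle\sum_iy_i*c_i,\\[4pt]
\Conf(Y,P\times\Sym V)&\to\Quot_X(E)\times\Sym(X\times V),\\
(y_i,p_i,c_i)_i&\mapsto\bigl(\Phi_k((y_i,p_i)_i),\ \textstyle\sum_iy_i*c_i\bigr),
\end{align*}
with $\Phi_k$ as in \eqref{eq:Phik}. Grouping the points of a cycle on
$X\times T$ by their first coordinate identifies it with a finitely supported
function from $X$ to $\Sym T$. So the first map is bijective. A function to
$P\times\Sym V$ is a pair of functions, so the second map is bijective by the
same remark and Theorem~\ref{thm:bij}.

By Lemma~\ref{lem:VW} the two sources are isomorphic. The isomorphism lies over
$\Sym X$: the sources are reduced, and on both of them the induced map to
$\Sym X$ sends a function $\varphi$ to $\sum_x\deg\varphi(x)\cdot x$. Now
\eqref{eq:goal} follows from Lemma~\ref{lem:bij}, applied in each degree.
\end{proof}

\subsection{Related work}\label{sec:related}
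The proof of Theorem~\ref{thmA} in \cite{Ri} stratifies the Quot scheme by
partitions, using the Quot-to-Chow morphism. It shows that the deepest stratum is
Zariski locally trivial over $X$. It then builds a Galois cover of each stratum
from the \'etale maps between Quot schemes constructed in \cite{BR}, and computes
the class of the cover in an equivariant Grothendieck group. None of these steps
occurs above.

The closest argument to ours is the proof of \cite[Thm.~1]{GLM2} for Hilbert
schemes. It introduces the loci of subschemes supported on a locally closed
subset of $X$, and asserts that their series multiply under open--closed
decompositions. This reduces the theorem to a stratum with coordinates, where the
correspondence with labelled configurations is described on points. That proof is
only a paragraph long, but it leaves three things to the reader:
\begin{enumerate}
\item[(i)] the construction of the loci with prescribed support;
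\item[(ii)] the product formula for their motives;
\item[(iii)] the algebraicity of the correspondence on each stratum.
\end{enumerate}
For Quot schemes, (i) and (ii) are worked out by Fantechi and Ricolfi \cite{FR},
who also describe punctual loci through infinitesimal neighbourhoods, as we do.
Our simplification is that (iii) can be done for all strata at once, with no more
work than for one of them. Steps (i) and (ii) then disappear.

Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura \cite{CMOSY} lifted
\eqref{eq:power} to symmetric products and applied it to Hilbert schemes. Bilu's
motivic Euler products \cite{Bi} allow the labels to vary with the point. The
relative formula in \cite{Ri} rests on a proposition of Davison and Ricolfi
\cite{DR}, which we do not use. The two set-theoretic bijections in our proof of
Theorem~\ref{thmB} are those behind the rules $(AB)^m=A^mB^m$ and
$A^{mm'}=(A^m)^{m'}$ of \cite{GLM1}. The added ingredient is Lemma~\ref{lem:VW},
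which makes it unnecessary to consider virtual labels.

\section{Calculation on curves}

The punctual series of a curve is well known; see \cite{BFP,Mo} and the
references there. We read it off from the classical Hermite normal form.

\begin{proof}[Proof of Theorem~\ref{thmC}]
A point of $P_n$ is a submodule of $\C[z]^{\oplus r}$ whose quotient has length
$n$ and is supported at $0$. Such a submodule has a unique basis of the form
\[
z^{n_i}e_i+\sum_{j>i}a_{ij}(z)e_j\quad(1\leq i\leq r),\qquad
\deg a_{ij}<n_j,\qquad n_1+\dots+n_r=n.
\]
For fixed $(n_1,\dots,n_r)$, the coefficients of the $a_{ij}$ form an affine
space $S$ of dimension $\sum_j(j-1)n_j$. The quotient of $\OO_S[z]^{\oplus r}$ by
these $r$ vectors is free over $\OO_S$, with basis the $z^ae_j$ for
$0\leq a<n_j$, and it is killed by the determinant $z^n$. So the disjoint union
of these affine spaces has a bijective morphism to $P_n$. By
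Lemma~\ref{lem:bij},
\[
[P]=\prod_{j=1}^r\frac{1}{1-\LL^{j-1}t}=\Exp\bigl([\PP^{r-1}]\,t\bigr),
\qquad\LL=[\A^1].
\]
The second equality uses Totaro's identity $[\Sym^k\A^m]=\LL^{km}$
\cite[Lemma~4.4]{Go}. This determines the $\Omega_{r,n}$. The relative formula
follows from Theorem~\ref{thmB}, and the absolute one by forgetting the map to
$\Sym X$.
\end{proof}

\section{A question on effectivity}\label{sec:question}

In \cite{Ri}, the effectivity of the $\Omega_{r,n}$ is inferred from that of the
$\mathsf P_{r,n}$. This implication fails for general series: one has
$1+t=\Exp(t-t^2)$, and $-1$ is not the class of a variety. Theorem~\ref{thmB}
shows that the relative formula holds regardless. The $\Omega_{r,n}$ are
effective for $d=1$ by Theorem~\ref{thmC}, and for $d=2$ by Mozgovoy's formula
$\Omega_{r,n}=[\PP^{r-1}]\,\LL^{r(n-1)}$ \cite{Mo}. Our method does not decide
the higher dimensional cases.

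\begin{question}
Are the classes $\Omega_{r,n}$ effective for all $r$ and $n$ when $d\geq 3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BFP} M.~Bagnarol, B.~Fantechi and F.~Perroni, \emph{On the motive of
Quot schemes of zero-dimensional quotients on a curve}, New York J. Math.
\textbf{26} (2020), 138--148.

\bibitem{BR} S.~Beentjes and A.~T.~Ricolfi, \emph{Virtual counts on Quot schemes
and the higher rank local DT/PT correspondence}, Math. Res. Lett. \textbf{28}
(2021).

\bibitem{Bi} M.~Bilu, \emph{Motivic Euler products and motivic height zeta
functions}, arXiv:1802.06836.

\bibitem{CMOSY} S.~Cappell, L.~Maxim, T.~Ohmoto, J.~Sch\"urmann and S.~Yokura,
\emph{Characteristic classes of Hilbert schemes of points via symmetric
products}, Geom. Topol. \textbf{17} (2013); arXiv:1204.0473.

\bibitem{DR} B.~Davison and A.~T.~Ricolfi, \emph{The local motivic DT/PT
correspondence}, arXiv:1905.12458.

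\bibitem{FR} B.~Fantechi and A.~T.~Ricolfi, \emph{On the stack of 0-dimensional
coherent sheaves: motivic aspects}, arXiv:2403.07859.

\bibitem{Go} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points
on a surface}, Math. Res. Lett. \textbf{8} (2001), 613--627.

\bibitem{Gr} A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes
d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert},
S\'eminaire Bourbaki, exp.~221 (1961), 249--276.

\bibitem{GLM1} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez, \emph{A
power structure over the Grothendieck ring of varieties}, Math. Res. Lett.
\textbf{11} (2004), 49--57.

\bibitem{GLM2} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez,
\emph{Power structure over the Grothendieck ring of varieties and generating
series of Hilbert schemes of points}, Michigan Math. J. \textbf{54} (2006),
353--359; arXiv:math/0407204.

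\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem{Mo} S.~Mozgovoy, \emph{Motivic classes of Quot-schemes on surfaces},
arXiv:1911.07561.

\bibitem{Ri} A.~T.~Ricolfi, \emph{On the motive of the Quot scheme of finite
quotients of a locally free sheaf}, J. Math. Pures Appl. \textbf{144} (2020);
arXiv:1907.08123.

\end{thebibliography}

\end{document}
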